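\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym,amsmath,amsthm}
\usepackage{fullpage}

\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{notation}{Notation}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of one-dimensional symmetry for fractional symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded solutions of the symmetric system
$$(-\Delta)^{s_i}u_i=H_i(u_1,\dots,u_m)\ \ \text{in}\ \ \R^n,\qquad 1\le i\le m.$$
A theorem of Fazly states that they are one-dimensional, with parallel gradients, if they are stable and $n=2$, or if they are $H$-monotone, $n=3$ and $1/2\le s_i<1$. We give a short proof in which, apart from regularity, only the linearized system is used. It needs no potential, no sliding, no limit profiles and no geometric Poincar\'e inequality. The three-dimensional gradient estimate comes from two integrations by parts that are valid for the extension of any bounded monotone function with bounded gradient.
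\end{abstract}

\maketitle

\noindent
{\it \footnotesize 2020 Mathematics Subject Classification}. {\scriptsize 35R11, 35J47, 35B35, 35B53}\\
{\it \footnotesize Keywords: Fractional Laplacian, symmetric systems, De Giorgi's conjecture, monotone solutions, Liouville theorem}.

\section{Introduction}

This note concerns bounded solutions $u=(u_i)_{i=1}^m$ of
\begin{equation}\label{main}
(-\Delta)^{s_i}u_i=H_i(u_1,\dots,u_m)\ \ \text{in}\ \ \R^n,
\end{equation}
where $0<s_i<1$ and $H_i\in C^{1,\gamma}_{loc}(\R^m)$ for some $\gamma>0$. The extension of Caffarelli and Silvestre \cite{cafs} turns \eqref{main} into a local problem in $\R^{n+1}_+=\{\bar x=(x,y): x\in\R^n,\ y>0\}$, namely
\begin{equation}\label{ext}
\left\{\begin{aligned}
\div(y^{a_i}\nabla v_i)&=0&&\text{in}\ \ \R^{n+1}_+,\\
-\lim_{y\to0}y^{a_i}\partial_yv_i&=d_{s_i}H_i(v)&&\text{on}\ \ \partial\R^{n+1}_+.
\end{aligned}\right.
\end{equation}
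Here $u=v(\cdot,0)$, $a_i=1-2s_i$, and $d_{s}>0$ depends only on $s$. With $\partial_jH_i=\partial H_i/\partial u_j$, the linearization of \eqref{ext} at $v$ is
\begin{equation}\label{lin}
\left\{\begin{aligned}
\div(y^{a_i}\nabla w_i)&=0&&\text{in}\ \ \R^{n+1}_+,\\
-\lim_{y\to0}y^{a_i}\partial_yw_i&=d_{s_i}\sum_{j=1}^m\partial_jH_i(v)\,w_j&&\text{on}\ \ \partial\R^{n+1}_+.
\end{aligned}\right.
\end{equation}
Solutions are classical: $v_i$ is smooth for $y>0$, both $v_i$ and $y^{a_i}\partial_yv_i$ are continuous up to $y=0$, and likewise for $w_i$.

\begin{notation}
We write $s_*=\min_is_i$ and $s^*=\max_is_i$. On functions of $(x,y)$, $\partial_k$ means $\partial/\partial x_k$.
\end{notation}

The following notions are taken from \cite{f,fg}.

\begin{dfn}\label{defs}
Let $v$ be a solution of \eqref{ext}.
\begin{enumerate}
\item[(i)] The system is symmetric if $\partial_jH_i(v)=\partial_iH_j(v)$ on $\partial\R^{n+1}_+$ for all $i,j$.
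\item[(ii)] The solution $v$ is stable if \eqref{lin} has a solution $\phi$ whose components vanish nowhere in $\overline{\R^{n+1}_+}$ and satisfy $\partial_jH_i(v)\phi_i\phi_j>0$ on $\partial\R^{n+1}_+$ for $i<j$.
\item[(iii)] The solution $v$ is $H$-monotone if, on $\partial\R^{n+1}_+$, each $\partial_nv_i$ vanishes nowhere and $\partial_jH_i(v)\,\partial_nv_i\,\partial_nv_j>0$ for $i<j$.
\end{enumerate}
\end{dfn}

The definition of stability in \cite{f} requires that $\phi_i$ not change sign and that the strict inequality hold for all $i,j$. It implies (ii), by the strong maximum principle.

De Giorgi \cite{dg} asked whether bounded monotone solutions of $-\Delta u=u-u^3$ in $\R^n$, $n\le8$, depend on one variable only. Ghoussoub and Gui \cite{gg} settled the case $n=2$, and Ambrosio and Cabr\'e \cite{ac} the case $n=3$; see \cite{aac} for general nonlinearities, and \cite{cffs,llw} for the recent classification of stable solutions of this equation in $\R^3$. For a single fractional equation with a general nonlinearity, symmetry was obtained in \cite{cso,cs2,sv} when $n=2$, and by Cabr\'e and Cinti \cite{cc1,cc2} when $n=3$ and $s\ge1/2$. Figalli and Serra \cite{fis} treated stable solutions for $n=3$ and $s=1/2$. Systems were studied by Fazly and Ghoussoub \cite{fg} in the local case, and by Dipierro and Pinamonti \cite{dp}, Fazly and Sire \cite{fs} and Fazly \cite{f} in the fractional case.

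We give a new proof of the main theorem of \cite{f}, stated below as Theorem \ref{thmain}. It covers stable solutions when $n=2$, and $H$-monotone solutions when $n=3$ and $s_*\ge1/2$. In \cite{f} the first case is derived from a geometric Poincar\'e inequality of Sternberg--Zumbrun type \cite{sz}. In the second case the difficulty is the estimate
\begin{equation}\label{goal}
\int_{B_R\times(0,R)}y^{a_i}|\nabla_xv_i|^2\,d\bar x\le CR^2\log R.
\end{equation}
The method of \cite{cc1,cc2,fs,f} is to let $x_3\to\pm\infty$, show that the limits are stable, classify them, and then bound the total energy of $v$ by sliding or by minimality. To isolate the Dirichlet part of that energy one must also bound the potential from below. For one equation this rests on the theory of one-dimensional layers \cite{cs1}; for systems the step is not spelled out in \cite{f}.

None of these steps appears here. For one component $v$ put $\phi=\partial_3v$, $\psi=\partial_1v$ and $\sigma=\psi/\phi$. The usual Caccioppoli inequality bounds $\int y^a\phi^2|\nabla\sigma|^2$ in terms of $\int y^a\psi^2$. We prove a bound in the opposite direction, Theorem \ref{threv}, starting from the identity
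\begin{equation}\label{key}
\partial_3(\psi^2)=\partial_1(\phi\psi)-\phi^2\,\partial_1\sigma .
\end{equation}
Both sides equal $2\psi\,\partial_1\phi$, because $\partial_3\psi=\partial_1\phi$. Together the two bounds give $N(R)\le K\sqrt{N(4R^{1+s^*})}$, where $N(R)$ is essentially the ratio of the two sides of \eqref{goal}. Since $1+s^*<2$, this forces $N$ to be bounded.

The proof uses symmetry and the sign conditions only along the given solution, and it does not need the orientability assumed in \cite{f}. It does use $s^*<1$, so it does not apply to the Laplacian.

Section \ref{secpre} collects the linear facts that we need. Section \ref{secest} contains the two bounds just described. In Section \ref{secsym} we prove a Liouville lemma and the symmetry theorem.

\section{Standard Linear Estimates}\label{secpre}

Let $0<s<1$ and $a=1-2s$. The Poisson kernel
$$P_s(x,y)=p_{n,s}\,y^{2s}\,(|x|^2+y^2)^{-\frac{n+2s}{2}}$$
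is positive and even in $x$, and has integral one in $x$. Differentiating $\log P_s$ shows that
\begin{equation}\label{kernel}
|\nabla P_s|\le CP_s/y.
\end{equation}
Convolutions are taken in $x$. We write $C^\beta$, $0<\beta<2$, for the functions on $\R^n$ with finite global H\"older norm of order $\beta$, and $C^0=L^\infty$. We quote only the following two results. In both, $f$ is bounded and continuous on $\R^n$.
\begin{enumerate}
\item[(A)] (\cite{cafs}; \cite[Section 3]{cs1}.) The function $P_s*f$ is the only bounded solution of $\div(y^a\nabla w)=0$ in $\R^{n+1}_+$ that is continuous up to $y=0$ with trace $f$. As $y\to0$, $-y^a\partial_y(P_s*f)\to d_s(-\Delta)^sf$ in the sense of distributions.
\item[(B)] (\cite[Propositions 2.8 and 2.9]{sil}.) If $(-\Delta)^sf\in C^\alpha$ with $0\le\alpha<1$, then $f\in C^\beta$ for every $\beta<\min\{\alpha+2s,2\}$.
\end{enumerate}

\begin{notation}
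Let $Q_R=(-R,R)^n\times(0,R)$. Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and let
$$\eta_R(x,y)=\chi(x_1/R)\cdots\chi(x_n/R)\,\chi(y/R).$$
In $\R^{n+1}_+$ we have $\eta_R=1$ on $Q_R$, $|\nabla\eta_R|\le C/R$, and $\nabla\eta_R=0$ outside $Q_{2R}\setminus Q_R$. Constants $C$ never depend on $R$.
\end{notation}

\begin{lemma}\label{lemgrad}
Let $u\in C^1(\R^n)$ be bounded with bounded gradient, and let $v=P_s*u$. Then
\begin{equation}\label{grad}
|\nabla_xv|\le\frac{C}{1+y}\qquad\text{and}\qquad\int_{Q_R}y^a|\nabla_xv|^2\,d\bar x\le CR^n.
\end{equation}
If moreover $\partial_nu>0$, then $\phi=\partial_nv$ satisfies
\begin{equation}\label{mono}
\phi>0,\qquad|\nabla\phi|\le\frac{C\phi}{y},\qquad\int_\R\phi\,dx_n\le2\|u\|_\infty.
\end{equation}
\end{lemma}

\noindent\textbf{Proof:} We have $\nabla_xv=P_s*\nabla u=\nabla_xP_s*u$. The first expression is bounded, and the second is at most $C/y$ by \eqref{kernel}. Since $|a|<1$, the function $y^a(1+y)^{-2}$ is integrable on $(0,\infty)$, and \eqref{grad} follows. The first two claims in \eqref{mono} follow from $\phi=P_s*\partial_nu$ and \eqref{kernel}, and the third from $|v|\le\|u\|_\infty$. \hfill$\Box$

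\begin{lemma}\label{lemreg}
Let $v$ be a bounded solution of \eqref{ext} with trace $u$. Then $v_i=P_{s_i}*u_i$, each $u_i$ is $C^1$ with bounded gradient, and $\partial_kv$ solves \eqref{lin} for $1\le k\le n$.
\end{lemma}

\noindent\textbf{Proof:} By (A), $v_i=P_{s_i}*u_i$ and $u$ solves \eqref{main} in distributions. If $u\in C^\alpha$ with $0\le\alpha<1$, then $H(u)\in C^\alpha$, and (B) gives $u\in C^{\alpha+s_*}$. After finitely many steps $u\in C^{1+\varepsilon}$ for some $\varepsilon>0$. The right-hand side of
$$(-\Delta)^{s_i}\partial_ku_i=\sum_j\partial_jH_i(u)\,\partial_ku_j$$
is therefore H\"older continuous, and (B) gives $f:=\partial_ku_i\in C^\beta$ for some $\beta\in(2s_i,2)$. Now $\partial_kv_i=P_{s_i}*f$, so
$$y^{a_i}\partial_y\partial_kv_i(x,y)=\frac12\int_{\R^n}y^{a_i}\partial_yP_{s_i}(z,y)\,\big[f(x+z)+f(x-z)-2f(x)\big]\,dz.$$
The kernel converges for $z\ne0$ as $y\to0$, and is bounded by $C|z|^{-n-2s_i}$ because of \eqref{kernel}. The bracket is bounded by $C\min\{1,|z|^\beta\}$. Hence the integral converges uniformly in $x$, and (A) identifies its limit. \hfill$\Box$

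\medskip
In particular, a bounded $H$-monotone solution is stable with $\phi=\partial_nv$.

\section{A Caccioppoli Identity and a Reverse Estimate}\label{secest}

The first result of this section is the only place where symmetry of the system is used.

\begin{lemma}\label{lemcac}
Let $v$ be a stable solution of the symmetric system \eqref{ext}, let $\phi$ be as in Definition \ref{defs}, and let $\psi$ solve \eqref{lin}. Put $\sigma_i=\psi_i/\phi_i$ and $h_{ij}=\partial_jH_i(v)\phi_i\phi_j$. Then, for every $\eta\in C_c^\infty(\R^{n+1})$,
\begin{equation}\label{cac}
\sum_{i}\frac1{d_{s_i}}\int_{\R^{n+1}_+}y^{a_i}\phi_i^2|\nabla(\eta\sigma_i)|^2\,d\bar x
+\sum_{i<j}\int_{\partial\R^{n+1}_+}h_{ij}(\sigma_i-\sigma_j)^2\eta^2\,dx
=\sum_{i}\frac1{d_{s_i}}\int_{\R^{n+1}_+}y^{a_i}\psi_i^2|\nabla\eta|^2\,d\bar x.
\end{equation}
\end{lemma}

\noindent\textbf{Proof:} The field $J_i=y^{a_i}\phi_i^2\nabla\sigma_i=y^{a_i}(\phi_i\nabla\psi_i-\psi_i\nabla\phi_i)$ is divergence free, so
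$$\div(\eta^2\sigma_iJ_i)=y^{a_i}\phi_i^2|\nabla(\eta\sigma_i)|^2-y^{a_i}\psi_i^2|\nabla\eta|^2.$$
Integrate over $\{y>\varepsilon\}$ and let $\varepsilon\to0$. By \eqref{lin}, the integral of the left-hand side tends to
$$d_{s_i}\int_{\partial\R^{n+1}_+}\eta^2\sum_jh_{ij}\,\sigma_i(\sigma_j-\sigma_i)\,dx.$$
Divide by $d_{s_i}$ and sum over $i$. Since $h_{ij}=h_{ji}$, we have $\sum_{i,j}h_{ij}\sigma_i(\sigma_j-\sigma_i)=-\sum_{i<j}h_{ij}(\sigma_i-\sigma_j)^2$, and \eqref{cac} follows. \hfill$\Box$

\medskip
This computation is well known. The quotient $\sigma$ goes back to \cite{bcn,gg,ac}, and the symmetrization in $i,j$ is from \cite{fg,fs,f}. The next theorem is the new ingredient. It concerns a single function $u$, which is not assumed to solve any equation.

\begin{thm}\label{threv}
Let $1/2\le s<1$, $a=1-2s$ and $\theta>2s$. Let $u\in C^1(\R^3)$ be bounded with bounded gradient, and suppose that $\partial_3u>0$. Put $v=P_s*u$, $\phi=\partial_3v$, $\psi=\partial_1v$ and $\sigma=\psi/\phi$. Then, for $R\ge2$ and $T=R^\theta$,
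\begin{equation}\label{rev}
\int_{Q_R}y^a\psi^2\,d\bar x\le CR^2\Big(\log R+\sqrt{E\log R}\Big),\qquad\text{where}\quad E=\int_{Q_{2T}}y^a\phi^2|\nabla\sigma|^2\,d\bar x.
\end{equation}
\end{thm}

\noindent\textbf{Proof:} Write $x=(x',x_3)$ and $\xi(x')=\chi(x_1/R)\chi(x_2/R)$. Note that $T\ge R$. We work in the column
$$Z=(-2R,2R)^2\times(-2T,2T)\times(0,2R)\subset Q_{2T},$$
and we consider the energy of its cross-section $\{x_3=t\}$,
$$G(t)=\int_0^R\!\int_{\R^2}y^a\,\xi(x')\,\psi^2(x',t,y)\,dx'\,dy.$$
The left-hand side of \eqref{rev} is at most $\int_{-R}^RG\,dt$. So it suffices to bound both the oscillation and the mean of $G$ on $(-T,T)$ by $CR(\log R+\sqrt{E\log R})$. Since $-1<a\le0$, we have
\begin{equation}\label{log}
\int_0^{2R}\frac{y^a}{1+y}\,dy\le C\log R.
\end{equation}

\smallskip
\noindent\emph{Step 1: the oscillation.} By \eqref{grad}, $\phi+|\psi|\le C/(1+y)$. Integrating first in $x_3$ and using \eqref{mono} and \eqref{log}, we get
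$$\int_Zy^a\phi\,(\phi+|\psi|)\,d\bar x\le CR^2\log R.$$
Multiply \eqref{key} by $y^a\xi$, integrate between two cross-sections, and integrate by parts in $x_1$. For $t,t'\in(-T,T)$, the last bound and the Cauchy--Schwarz inequality give
$$|G(t)-G(t')|\le\frac CR\int_Zy^a\phi|\psi|\,d\bar x+\int_Zy^a\phi^2|\nabla\sigma|\,d\bar x\le CR\log R+CR\sqrt{E\log R}.$$

\smallskip
\noindent\emph{Step 2: the mean.} Fix $y_0\in(0,R)$; the constants below do not depend on it. On $\{y\ge y_0\}$ define
$$\zeta=\xi(x')\,\chi(x_3/T)\,\chi(y/R),\qquad\omega=(y^{2s}-y_0^{2s})\,\zeta,\qquad X=y^a(\phi\nabla\omega-\omega\nabla\phi).$$
All three vanish outside $Z$. In $Z$ we have $|\nabla\zeta|\le C/y$ and $|\Delta\zeta|\le C/R^2$. Also $|\partial_y\zeta|\le Cy/R^2$, because $\partial_y\zeta=0$ for $y<R$. As $a+2s=1$, it follows that $0\le y^a\omega\le y$, that $y^a|\nabla\omega|\le C$, and that
$$|\div(y^a\nabla\omega)|=\Big|4s\,\partial_y\zeta+y^a(y^{2s}-y_0^{2s})\Big(\Delta\zeta+\frac ay\,\partial_y\zeta\Big)\Big|\le\frac{Cy}{R^2}.$$
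Since $\div(y^a\nabla\phi)=0$, we have $\div X=\phi\,\div(y^a\nabla\omega)$. The bounds $|\nabla\phi|\le C\phi/y$ and $|\psi|\le C/y$ now yield
$$|X|\le C\phi\qquad\text{and}\qquad|\sigma\div X|\le C/R^2.$$
On $\{y=y_0\}$ the $y$-component of $X$ equals $2s\zeta\phi$. Apply the divergence theorem in $\{y>y_0\}$ to the Lipschitz field $|\sigma|X$:
\begin{align*}
2s\int_{\{y=y_0\}}\zeta|\psi|\,dx&=-\int_{\{y>y_0\}}\big(|\sigma|\div X+X\cdot\nabla|\sigma|\big)\,d\bar x\\
&\le\frac{C|Z|}{R^2}+C\int_Z\phi|\nabla\sigma|\,d\bar x\ \le\ CRT+CR^{1+s}\sqrt{TE}.
\end{align*}
The last inequality uses $|Z|=CR^3T$, $\int_Zy^{-a}\,d\bar x=CR^{2+2s}T$ and the Cauchy--Schwarz inequality. Now $\psi^2\le C|\psi|/(1+y)$. We multiply by $y_0^a/(1+y_0)$, integrate over $y_0\in(0,R)$ and use \eqref{log} to obtain
$$\frac1{2T}\int_{-T}^TG\,dt\le CR\log R\,\Big(1+R^{s-\theta/2}\sqrt E\Big).$$
This is the required bound, because $R^{s-\theta/2}\sqrt{\log R}\le C$ when $\theta>2s$. \hfill$\Box$

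\medskip
Step 2 is a version, in the extension variables, of the $BV$ estimate that Cinti, Serra and Valdinoci \cite{csv} found for stable nonlocal minimal surfaces. That estimate was adapted to semilinear equations, and combined with interpolation to bound the energy, in \cite{fis,gl,ccs}. On a ball it loses a factor $R^{2s-1}$ when $s>1/2$, see \cite{gl}. Averaging along a column of length $T\gg R^{2s}$ removes the loss, and Step 1 carries the result back to $Q_R$. The idea of integrating $\partial_3v$ first in $x_3$ is due to Ambrosio and Cabr\'e \cite{ac}. We have not seen \eqref{key} or the long column used for this purpose before.

\section{A Liouville Lemma and the Symmetry Result}\label{secsym}

The following Liouville property is essentially that of \cite{fs}. The scalar version is due to Berestycki, Caffarelli and Nirenberg \cite{bcn}, and the logarithm was allowed by Moschini \cite{mos}. We include the proof, which is short.

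\begin{lemma}\label{lemliou}
In the setting of Lemma \ref{lemcac}, suppose that
\begin{equation}\label{growth}
D(R):=\sum_{i}\int_{Q_R}y^{a_i}\psi_i^2\,d\bar x\le CR^2\log R\qquad\text{for all}\ \ R\ge2.
\end{equation}
Then $\psi=c\phi$ for a single constant $c\in\R$.
\end{lemma}

\noindent\textbf{Proof:} For integers $1\le p<q$, let $S=\sum_{l=p}^q1/l$ and $\eta=S^{-1}\sum_{l=p}^q\eta_{2^l}/l$. Then $\eta=1$ on $\overline{Q_{2^p}}$. The gradients $\nabla\eta_{2^l}$ are nonzero on disjoint sets, so the right-hand side of \eqref{cac} is at most
$$\frac C{S^2}\sum_{l=p}^q\frac{D(2^{l+1})}{l^2\,4^l}\le\frac CS.$$
This tends to zero as $q\to\infty$. All terms on the left of \eqref{cac} are nonnegative and $p$ is arbitrary, so each $\sigma_i$ is constant. These constants coincide because $h_{ij}>0$ for $i<j$. \hfill$\Box$

\medskip
We can now prove \cite[Theorem 4.2]{f}. The assertion about angles concerns distinct indices, as in the introduction of \cite{f}, and is void for constant solutions.

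\begin{thm}\label{thmain}
Let $v=(v_i)_{i=1}^m$ be a bounded solution of the symmetric system \eqref{ext}. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $n=2$, $0<s_i<1$ for all $i$, and $v$ is stable;
\item[(ii)] $n=3$, $1/2\le s_i<1$ for all $i$, and $v$ is $H$-monotone.
\end{enumerate}
Then there are $\Gamma\in S^{n-1}$ and functions $v_i^*:\R\times[0,\infty)\to\R$ such that
$$v_i(x,y)=v_i^*(\Gamma\cdot x,y)\qquad\text{in}\ \ \overline{\R^{n+1}_+},\quad1\le i\le m.$$
Unless $v$ is constant, the vectors $\nabla_xv_i(x,0)$ are nonzero and parallel, and for $i\ne j$ the angle between $\nabla_xv_i(x,0)$ and $\nabla_xv_j(x,0)$ equals $\arccos\big(|\partial_jH_i(v)|/\partial_jH_i(v)\big)$.
\end{thm}

\noindent\textbf{Proof:} In case (i) let $\phi$ be given by stability, and in case (ii) let $\phi=\partial_3v$. Fix $k\in\{1,\dots,n\}$ and put $\psi=\partial_kv$, which solves \eqref{lin} by Lemma \ref{lemreg}. We claim that $\psi=c_k\phi$ for some $c_k\in\R$. This is trivial if $k=3$. For $k\in\{1,2\}$ it suffices to check \eqref{growth}. By \eqref{grad} we have $D(R)\le CR^n$, which settles case (i).

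In case (ii) we may assume that $k=1$. Set
$$\theta=1+s^*\in(2s^*,2),\qquad N(R)=1+\frac{D(R)}{R^2\log R}\quad\text{for}\ \ R\ge2,$$
so that $N(R)\le CR$. Let $T=R^\theta$. Taking $\eta=\eta_{2T}$ in \eqref{cac}, we find for every $i$ that
$$\int_{Q_{2T}}y^{a_i}\phi_i^2|\nabla\sigma_i|^2\,d\bar x\le\frac{C\,D(4T)}{T^2}\le C\,N(4T)\log R.$$
Insert this in Theorem \ref{threv}, applied to $u_i$ or to $-u_i$, and sum over $i$. We obtain a constant $K\ge1$ such that
\begin{equation}\label{rec}
N(R)\le K\,N(4R^\theta)^{1/2}\qquad\text{for all}\ \ R\ge2.
\end{equation}
Fix $R$, and let $R_0=R$ and $R_{l+1}=4R_l^\theta$. Then $\log R_l=O(\theta^l)$. Iterating \eqref{rec} and using $\theta<2$, we get
$$N(R)\le K^2\,N(R_l)^{2^{-l}}\le K^2\,(CR_l)^{2^{-l}}\longrightarrow K^2\qquad\text{as}\ \ l\to\infty.$$
This proves \eqref{growth}, and hence the claim.

Thus $\nabla_xv_i=\phi_i\,c$ for every $i$, where $c=(c_1,\dots,c_n)$. If $c=0$, then each $u_i$ is constant, and so is $v_i=P_{s_i}*u_i$. Otherwise every $v_i$ depends only on $y$ and $\Gamma\cdot x$, where $\Gamma=c/|c|$. Its gradient in $x$ does not vanish, and
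$$\nabla_xv_j=\frac{\phi_j}{\phi_i}\,\nabla_xv_i.$$
For $i\ne j$ and $y=0$, the factor $\phi_j/\phi_i$ has the sign of $\partial_jH_i(v)$. The angle is therefore $0$ if $\partial_jH_i(v)>0$ and $\pi$ if $\partial_jH_i(v)<0$. \hfill$\Box$

\medskip
The idea of improving a rough growth bound by feeding it back into the stability estimate appears, for $s=1/2$ and with a different recursion, in the work of Figalli and Serra \cite{fis}. In our argument the hypothesis $s_*\ge1/2$ is needed for \eqref{log}, and we make no claim about $n=3$ and $s_*<1/2$.

\end{document}
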